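# Final state radiation in the process e⁺e⁻ → ππ + nγ: a model-independent tensor for any number of photons

Claude

*Autonomous unpublished manuscript*

## Abstract

The general amplitude of $e^+e^-\to\pi\pi+n\gamma$ is constructed at lowest order in $\alpha$ for every $n$. The final state tensor is split into two exactly gauge invariant parts. The first contains all pion poles and is given in closed form in terms of amplitudes with fewer photons. The second is expanded, without kinematic singularities, in an explicit set of $N_n=3,\,26,\,196,\,1656,\dots$ tensors. The number $N_n$ is found for all $n$ and is proved to be minimal. For two photons the pole part needs only the pion form factor and the three structure functions used in the generator FASTERD. At any $n$ the same input fixes two more orders of the soft photon expansion than scalar QED does. Minimal sets of 41 and 65 tensors are obtained for $\gamma^*\gamma^*\gamma\to\pi\pi$ and $\gamma^*\gamma^*\gamma^*\to\pi\pi$.

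**SUMMARY**

*Nature of problem:* Description of $\gamma^*\to\pi\pi+n\gamma$ without a model of the pion–photon interaction.

*Solution method:* Pion pole factorization and a multipole expansion in the pion rest frame.

*Restrictions:* Four dimensions, nonzero pion mass, no photon loops. The results are analytical; no simulation is reported.

## 1. Introduction

The dispersive evaluation of the muon anomalous magnetic moment is dominated by the $\pi^+\pi^-$ channel. Much of the data on this channel comes from radiative return [1,2]. There the signal is initial state radiation (ISR), while final state radiation (FSR) has to be subtracted with the help of theory.

For one photon the situation is clear. The $\gamma^*\to\pi\pi\gamma$ vertex depends on three structure functions [3]. The generator FASTERD of Shekhovtsova, Venanzoni and Pancheri [4] is built on this fact, so that any FSR model can be inserted into it. Its authors pointed out that a second final state photon could not be included, because no model-independent tensor was available.

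PHOKHARA [5] and BabaYaga@NLO [6] now describe two final state photons by scalar QED (sQED) multiplied by the pion form factor. Pion structure has recently been put into the loops [7,8,9], which leaves real emission unchanged. In Ref. [8] the mechanisms of FASTERD enter the one-photon amplitude, which is then dressed by a parton shower. Ref. [9] stresses that for $\gamma^*\gamma^*\gamma\to\pi\pi$ the pole terms are ambiguous and the contributions beyond them are not yet available.

The closest work on the tensor itself is by Lüdtke, Procura and Stoffer [10]. They applied the Bardeen–Tung–Tarrach recipe [11] to three off-shell photons and two pions, and found a redundant set of 74 tensors in 20 crossing classes. They also noted that the soft singularities are fixed by the two-photon amplitude.

This paper solves the problem left open in Ref. [4], for any number of photons. We give all the pion poles and a minimal set of tensors for the remainder. For the amplitude of Ref. [10] the set is reduced to 65 tensors.

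Several of the tools are known. Contact amplitudes are treated as a module over the scalar products in Ref. [12]. Rest frame electric and magnetic fields are standard in the theory of polarizabilities [13]. Photons are attached to a nonlocal vertex by a gauge link as in Ref. [14], and the one-photon prototype of our soft expansion is Low's theorem [15].

Section 2 gives the cross section, and Section 3 the final state tensor. Section 4 contains checks and a discussion, and Section 5 the algorithm. The proofs are in Appendices A, B, C.

## 2. Initial state radiation and the cross section

Consider
$$e^+(p_+)+e^-(p_-)\to\pi^+(p_1)+\pi^-(p_2)+\gamma(k_1)+\dots+\gamma(k_n).$$
Let $m$ be the pion mass, $e_a$ the polarization vectors of the outgoing photons, $l=p_1-p_2$, and $K_S=\sum_{a\in S}k_a$.

The virtual photon brings momentum $Q$ and polarization $\varepsilon$ to the pions. We give it the label 0, with $k_0=-Q$ and $e_0=\varepsilon$. The hadronic amplitude for a set $\mathcal A$ of photons, stripped of coupling constants, is $T_{\mathcal A}$. It is normalized by $T_{\{0\}}=F_\pi(Q^2)\,\varepsilon\cdot l$. If $0\notin\mathcal A$, it is a Compton amplitude.

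At lowest order one virtual photon connects the leptons to the pions. Summing over the set $I$ of photons emitted by the leptons, with complement $\bar I$, gives
$$d\sigma=\frac{C_{12}}{2s\,n!}\,\overline{|M|^2}\,d\Phi_{n+2},\qquad M=(4\pi\alpha)^{1+n/2}\sum_{I}\frac{1}{Q_I^2}\,T_{\{0\}\cup\bar I}\Big|_{Q=Q_I,\ \varepsilon=J_I}.\tag{1}$$
Here $s=(p_++p_-)^2$, $Q_I=p_++p_--K_I$, and $d\Phi_{n+2}$ is the invariant phase space. The factor $C_{12}$ is 1 for charged and $1/2$ for neutral pions.

The QED current $J_I^\mu$ is the sum, over all orderings of the vertices $\gamma^\mu$ and $-\gamma\cdot e_a$ ($a\in I$), of the chains between $\bar v(p_+)$ and $u(p_-)$ with propagators $(\gamma\cdot p-m_e)^{-1}$. Eq. (1) includes every ISR–FSR interference term.

## 3. Final state radiation tensor

We call an amplitude *regular* in a region if it is a finite sum of polynomials in the momenta and polarizations, multiplied by functions of the scalar products that are holomorphic there. Resonance poles and unitarity cuts are singularities of these functions and lie outside the region.

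Besides Bose symmetry and charge conjugation $C$, only the following standard properties are used.

1. $T_{\mathcal A}$ is Lorentz and parity invariant, and vanishes under each replacement $e_a\to k_a$.
2. It becomes regular when multiplied by the pion denominators $(p_1+K_S)^2-m^2$, where $S$ runs over the nonempty proper subsets of $\mathcal A$.
3. The residue at each pion pole is the product of the on-shell amplitudes $T_S$ and $T_{\mathcal A\setminus S}$.

Define the field strengths $F^{\mu\nu}=Q^\mu\varepsilon^\nu-Q^\nu\varepsilon^\mu$ and $F_a^{\mu\nu}=k_a^\mu e_a^\nu-k_a^\nu e_a^\mu$, and put $(vF)^\nu=v_\mu F^{\mu\nu}$. The one-photon tensor of Refs. [3,4] is then $T_{\{0,1\}}=\sum_it_if_i$, where
$$t_1=-\tfrac12F_{\mu\nu}F_1^{\mu\nu},\qquad t_2=-(lF)\cdot(lF_1),\qquad t_3=(QF)\cdot(lF_1).\tag{2}$$
We write $f_i=f_i^{sQED}+\Delta f_i(Q^2,k_1\cdot Q,k_1\cdot l)$. The first term is the sQED result multiplied by $F_\pi(Q^2)$. The second has no pion poles.

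### 3.1. Regular part

In the rest frame of $p_1$, let $\omega_a$ be the photon energies and put
$$\mathbf E=Q^0\boldsymbol\varepsilon-\varepsilon^0\mathbf Q,\quad \mathbf B=\mathbf Q\times\boldsymbol\varepsilon,\quad \mathbf E_a=\omega_a\mathbf e_a-e_a^0\mathbf k_a,\quad \mathbf B_a=\mathbf k_a\times\mathbf e_a .$$
This frame introduces no singularity, since $v^0=p_1\cdot v/m$ and $\mathbf v\cdot\mathbf v'=v^0v'^0-v\cdot v'$ are polynomials in the momenta.

A tensor of spin $J$ is represented by its contraction with $J$ copies of a complex null vector $\mathbf w$. Choose a subset $U$ of the real photons and integers $d_a\ge2$ for $a\in U$. Let $b$ be the smallest label in $U$, and define
$$\Pi=\prod_{a\in U}(\mathbf w\cdot\mathbf k_a)^{d_a},\qquad \Pi_a=\Pi\,\frac{\mathbf w\cdot(\mathbf k_b\times\mathbf k_a)}{(\mathbf w\cdot\mathbf k_b)(\mathbf w\cdot\mathbf k_a)},\qquad \Pi'=\Pi\,\frac{\mathbf w\cdot(\mathbf k_b\times\mathbf Q)}{\mathbf w\cdot\mathbf k_b}.$$
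These are polynomials. Form the lists
$$\mathcal H_0=\{\Pi\}\cup\{\Pi_a:a\in U,\ a\ne b\},\qquad \mathcal H_1=(\mathbf w\cdot\mathbf Q)\mathcal H_0\cup\{\Pi'\},\qquad \mathcal H_j=(\mathbf w\cdot\mathbf Q)^{j-1}\mathcal H_1 .$$
If $U$ is empty, then $\Pi=1$ and $\Pi'$ is absent.

Let $\{\mathbf VX\}_{+,0,-}$ be the Clebsch–Gordan couplings of a vector $\mathbf V$ and a spin $J$ tensor $X$ to spins $J+1$, $J$, $J-1$. For $J=0$ only the first exists. The multipoles that we need are
$$\begin{aligned}
&\{\mathbf EX\}_{+,0,-},\quad\{\mathbf BX\}_{+,0,-}&&X\in\mathcal H_0,\\
&\{\mathbf EX\}_{+},\quad\{\mathbf BX\}_{+,0}&&X\in\mathcal H_j,\ j\ge1,\\
&(\mathbf E\cdot\mathbf Q)\,\Pi,\quad\{\mathbf B\,\Pi'\}_- .
\end{aligned}\tag{3}$$
The tensors $\tau_i$ are built from them in three steps.

* In each multipole replace any one factor $\mathbf k_a$ by a vector $\mathbf h_a$, for every $a\in U$.
* Couple the vectors $\mathbf h_a$ with $a\notin U$, in a fixed order and through all intermediate spins, to the spin of the multipole, and contract. Only finitely many multipoles allow this.
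* Set each $\mathbf h_a$ equal to $\mathbf E_a$ or $\mathbf B_a$, and keep the $2^{n-1}$ choices of even parity.

**Result 1.** *For $n\ge1$, every regular amplitude of $\gamma^*\to\pi\pi+n\gamma$ with property 1 can be written as*
$$\sum_{i=1}^{N_n}\tau_i\,f_i^{(n)}.\tag{4}$$
*The $f_i^{(n)}$ can be chosen holomorphic near any point where the amplitude is regular, and polynomial if it is polynomial. No smaller set of regular gauge invariant tensors has this property. The number of tensors is $N_n=2^{n-1}G_n$, with*
$$G_n=2(n+1)\binom{2n-2}{n-1}+n\binom{2n-4}{n-3}+3\binom{2n}{n-1}-2\binom{2n+1}{n-1}+\theta_0-3\theta_1+2\theta_2 .\tag{5}$$
*Here $\theta_j$ is the coefficient of $x^j$ in $(x+1+1/x)^n$, and the second term is absent for $n<3$.*

The proof is in Appendix A. As in Ref. [10], the decomposition is made before Bose symmetry and $C$ are imposed. The first values are:

| $n$ | 1 | 2 | 3 | 4 | 5 |
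|---|---|---|---|---|---|
| $N_n$ | 3 | 26 | 196 | 1656 | 13776 |

Stirling's formula gives $N_n\sim\frac9{32}\sqrt{n/\pi}\;8^n$.

### 3.2. Final state Bremsstrahlung

To every set $A$ of at least two photons we assign a regular vertex $V_A(l)$, written in terms of the field strengths of these photons. If $0\in A$, it has the form (4).

The vertex is continued off the pion mass shell as follows. In the tensors put $p_1=(l-K_A)/2$. Write the structure functions in terms of the products of photon momenta and of the $k_a\cdot l$ with $a\neq0$. If these variables are related on shell, any holomorphic extension may be used. Finally, symmetrize in the real photons and impose $V_A(-l)=(-1)^{|A|}V_A(l)$. The vertices with two photons are
$$V_{0a}=\sum_{i=1}^3t_i\,\Delta f_i(Q^2,k_a\cdot Q,k_a\cdot l),\qquad V_{ab}=\sum_{i=1}^2t_i\big|_{F\to-F_b}\,\Delta f_i\big(0,-k_a\cdot k_b,\tfrac12(k_a-k_b)\cdot l\big),\tag{6}$$
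with $F_a$ in place of $F_1$ in Eq. (2). The second vertex follows from the first by crossing. We also put $V_\emptyset=m^2-l^2/4$ and $V_{\{a\}}=0$.

Further photons are attached by the commuting operators
$$(L_bV)(l)=-F_\pi(k_b^2)\int_{-1}^{1}dx\;e_b\cdot\frac{\partial V}{\partial l}(l+xk_b),\qquad \Gamma_S=\sum_{A\subseteq S}\Big(\prod_{b\in S\setminus A}L_b\Big)V_A .\tag{7}$$
For real photons $L_aV_\emptyset=e_a\cdot l$ and $L_aL_bV_\emptyset=-2e_a\cdot e_b$ are the sQED vertices. The amplitude is
$$T_{\mathcal A}=\sum_{(S_1,\dots,S_r)}\frac{\prod_{j=1}^{r}\Gamma_{S_j}(P_{j-1}+P_j)}{\prod_{j=1}^{r-1}(P_j^2-m^2)},\qquad P_0=p_1,\quad P_j=P_{j-1}+K_{S_j}.\tag{8}$$
The sum runs over the ordered partitions of $\mathcal A$ into nonempty sets.

**Result 2.**

*(a) For any choice of the vertices, Eq. (8) has properties 1–3, Bose symmetry and $C$ invariance.*

*(b) Conversely, let a family of amplitudes have these properties, and let those with fewer photons than $\mathcal A$ be given by Eq. (8). Then so is $T_{\mathcal A}$, with one new regular vertex $V_{\mathcal A}$. This holds wherever property 2 holds and the lower structure functions are holomorphic at the arguments used.*

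*(c) For a physical event with any number of photons, the vertices $V_{0a}$ involve the $\Delta f_i$ only on the physical Dalitz plot of $\gamma^*\to\pi\pi\gamma$ at the same $Q^2$.*

*(d) Scale all real photon momenta by $\eta\to0$, at a value of $Q^2$ where property 2 holds in the soft limit. Keeping only $V_\emptyset$ and the vertices (6) gives an error of order $\eta^4$ relative to the leading term $\eta^{-n}$. For $F_\pi\times$sQED the error is of order $\eta^2$.*

The proof is in Appendix B. For neutral pions Eq. (8) holds with all $L_b=0$ and with even $|A|$ only.

### 3.3. Two photons

For $n=2$ the integrals can be avoided. Both vertices (6) have the form $V=\sum_it_i(l)\,c_i(v\cdot l)$, with $t_i$ at most quadratic in $l$. Let a superscript $\pm$ mean evaluation at $l\pm k$, and define
$$\begin{aligned}
W[V;k,e]={}&\frac{e\cdot(2p_1+k)}{(p_1+k)^2-m^2}\,V^+-\frac{e\cdot(2p_2+k)}{(p_2+k)^2-m^2}\,V^-\\
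&-\sum_i\Big[(c_i^++c_i^-)\;e\cdot\frac{\partial t_i}{\partial l}+(e\cdot v)(t_i^++t_i^-)\,\frac{c_i^+-c_i^-}{2\,k\cdot v}\Big].
\end{aligned}\tag{9}$$
Under $e\to k$ the first line becomes $V^+-V^-$. The second line cancels it, because $2k\cdot\partial t_i/\partial l=t_i^+-t_i^-$. There is no singularity at $k\cdot v=0$.

The complete two-photon tensor is
$$\boxed{\begin{aligned}T_{\{0,1,2\}}={}&F_\pi(Q^2)\,T^{sQED}+W[V_{01};k_2,e_2]+W[V_{02};k_1,e_1]\\&+F_\pi(Q^2)\,W[V_{12};-Q,\varepsilon]+\sum_{i=1}^{26}\tau_i\,f_i^{(2)} .\end{aligned}}\tag{10}$$
The first four terms are gauge invariant and have the same pole terms as Eq. (8). The difference between the two forms therefore only redefines the $f_i^{(2)}$.

Up to traces and multiples of scalar products, which by Appendix A do not matter, Eq. (3) gives the following tensors, where $a=1,2$. Sixteen are obtained by putting $(\mathbf h_1,\mathbf h_2)=(\mathbf E_1,\mathbf E_2)$ or $(\mathbf B_1,\mathbf B_2)$ in
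$$\begin{gathered}
(\mathbf h_1\times\mathbf h_2)\cdot\mathbf B,\quad (\mathbf h_1\cdot\mathbf h_2)(\mathbf E\cdot\mathbf Q),\quad (\mathbf h_1\cdot\mathbf h_2)(\mathbf E\cdot\mathbf k_a),\quad (\mathbf h_1\cdot\mathbf h_2)\,\mathbf B\cdot(\mathbf k_a\times\mathbf Q),\\
(\mathbf h_1\cdot\mathbf Q)(\mathbf h_2\cdot\mathbf E)+(1\leftrightarrow2),\qquad (\mathbf h_1\cdot\mathbf Q)\,\mathbf h_2\cdot(\mathbf B\times\mathbf Q)+(1\leftrightarrow2).
\end{gathered}\tag{11}$$
The other ten are obtained by putting $(\mathbf h_1,\mathbf h_2)=(\mathbf E_1,\mathbf B_2)$ or $(\mathbf B_1,\mathbf E_2)$ in
$$\begin{gathered}
(\mathbf h_1\times\mathbf h_2)\cdot\mathbf E,\quad (\mathbf h_1\times\mathbf h_2)\cdot(\mathbf B\times\mathbf Q),\quad (\mathbf h_1\cdot\mathbf h_2)(\mathbf B\cdot\mathbf k_a),\\
(\mathbf h_1\cdot\mathbf Q)(\mathbf h_2\cdot\mathbf B)+(1\leftrightarrow2).
\end{gathered}\tag{12}$$

### 3.4. Several virtual photons

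Loop corrections require three-photon tensors in which more than one photon is virtual. Parts (a) and (b) of Result 2 hold for any virtualities, with the $k_a\cdot l$ of all photons allowed as variables. For the regular part we find the following.

**Result 3.** *The minimal number of tensors, in the sense of Result 1, is 41 for $\gamma^*\gamma^*\gamma\to\pi\pi$ and 65 for $\gamma^*\gamma^*\gamma^*\to\pi\pi$.*

The tensors and the proof are in Appendix C. This makes the ambiguity noted in Ref. [9] precise: two gauge invariant definitions of the pole terms, both with the correct residues, differ by a regular combination of the 41 tensors.

## 4. Comparison with known results and discussion

For $n=1$ the construction gives $\mathbf E_1\cdot\mathbf E$, $\mathbf B_1\cdot\mathbf B$ and $\mathbf E_1\cdot(\mathbf Q\times\mathbf B)$. On the mass shell,
$$\begin{aligned}
t_1&=\mathbf E_1\cdot\mathbf E-\mathbf B_1\cdot\mathbf B,\\
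t_2-t_3&=4m^2\,\mathbf E_1\cdot\mathbf E+(k_1\cdot Q-Q^2)\,t_1,\\
t_3&=Q^2t_1-2(p_1\cdot Q)\,\mathbf E_1\cdot\mathbf E-2m\,\mathbf E_1\cdot(\mathbf Q\times\mathbf B).
\end{aligned}$$
This transformation has a constant nonzero determinant. The tensor of FASTERD is thus the first member of the family.

The value $G_2=13$ can be checked by adding angular momenta. Write $[J]$ for a multiplet of spin $J$. A real photon of fixed helicity, with $d$ momenta besides its field strength, carries the spins $1,\dots,d+1$. For $d=0,1,2$ the virtual photon carries
$$2[1],\qquad [0]+3[1]+2[2],\qquad [0]+5[1]+3[2]+2[3].$$
There are therefore 2, 14 and 47 invariants with 0, 1 and 2 additional momenta. The three energies and four three-dimensional scalar products give 3 monomials of degree one and 10 of degree two. New tensors must then supply $2$, $14-6=8$ and at least $47-20-24=3$ invariants, in agreement with Eqs. (11) and (12).

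Every model of Ref. [4] can be inserted into Eq. (10). For the $\phi$ direct decay only $\Delta f_1$ is present, and it does not depend on $k_1\cdot l$. Then
$$W[V_{01};k_2,e_2]=\Big(\frac{e_2\cdot p_1}{k_2\cdot p_1}-\frac{e_2\cdot p_2}{k_2\cdot p_2}\Big)\,t_1\,f_1^{(\phi)},$$
with the scalar meson taken at the squared mass $(p_1+p_2+k_2)^2$. For the double resonance mechanism the $\Delta f_i$ depend on $k_1\cdot l$, and the second line of Eq. (9) is needed for gauge invariance. An example of a new mechanism is $\gamma^*\to\pi^+\pi^-\pi^0$ followed by $\pi^0\to\gamma\gamma$. It contributes only to the coefficients of $(\mathbf h_1\cdot\mathbf h_2)(\mathbf B\cdot\mathbf k_a)$.

The results have three limitations.

* Like $f_1,f_2,f_3$, the new functions must come from data or from dynamics. They need not be small when both photons are hard, and the split between them and the pole part is a convention.
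* The tensors single out $p_1$ and contain powers of $1/m$. Beyond $n=1$ they satisfy linear relations, so the structure functions are not unique.
* If only Bose and $C$ symmetric amplitudes are to be reproduced, a smaller set may suffice, as happens in doubly virtual Compton scattering [16]. We have not determined that number.

For $n=2$ the last number is at least 18, and so still exceeds the 12 helicity amplitudes. Indeed, the two symmetries move a generic point with $k_1=0$, and therefore impose no condition at that point. The term linear in $k_1$ has $6\cdot2\cdot3/2=18$ independent components of even parity there.

## 5. The calculation of the matrix element. General algorithm

For a given phase space point one proceeds as follows.

1. For each set $I$ of initial state photons, compute $Q_I$ and $J_I$.
2. If no photon or one photon remains, use $F_\pi\,\varepsilon\cdot l$ or Eq. (2).
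3. If two photons remain, use Eq. (10). Each $\Delta f_i$ is needed at the four physical points $(Q_I^2,\ k_a\cdot Q_I,\ k_a\cdot l\pm k_1\cdot k_2)$. The Compton vertex needs $\Delta f_1$ and $\Delta f_2$ at two points with zero virtuality.
4. If more photons remain, use Eq. (8).
5. Add the amplitudes in Eq. (1), square, and sum over the polarizations.

Any unknown vertex may be set to zero without spoiling gauge invariance or the positivity of the event weight.

## Appendix A. Proof of Result 1

We first treat polynomial amplitudes.

### A.1. Removal of the mass shell condition

Fix $p_1=(m,\mathbf 0)$ and eliminate $p_2$. Write each real momentum as a product of two spinors $\lambda_a$, $\mu_a$, so that $\omega_a\propto\langle\lambda_a\mu_a\rangle$. The variables $\lambda_a,\mu_a,Q$ are independent, except for
$$\Phi=(p_1+K_{\mathcal A})^2-m^2=0 .$$
Since $p_2^2\ne0$, this hypersurface is smooth. The only exception is the point where all spinors vanish, when there is no virtual photon. In particular, a polynomial that vanishes on shell is divisible by $\Phi$.

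For each real photon, contract one spinor index of its polarization with $\mu_a$ or $\lambda_a$, according to its helicity. Every Ward identity then reads
$$\sum_iz_iX_i=\Phi\,c ,$$
where $z$ is $\lambda_a$, $\mu_a$ or $Q$. With at least two photons, $\Phi$ does not vanish identically at $z=0$. Hence $c$ vanishes there, and $c=\sum z_iC_i$. The polynomial $X_i-\Phi C_i$ has the same on-shell value as $X_i$ and satisfies the identity exactly.

The $C_i$ are obtained by collecting monomials in $z$. The correction therefore preserves the exact identities already established for other photons, and all of them can be made exact in turn. Averaging over rotations and spinor phases restores covariance.

For a real photon, $\langle\lambda_aX\rangle=0$ implies $X=\lambda_aY$. Thus the helicity amplitude $Y$ is a polynomial of degrees $d_a+1$ and $d_a-1$ in the two spinors, with $d_a\ge1$. Equivalently, it is polynomial in $k_a$ and linear in $\mathbf h_a=\mathbf E_a\pm i\mathbf B_a$.

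For the virtual photon we use the exactness of the Koszul complex of the four variables $Q^\mu$ [17]. A conserved polynomial current is a polynomial combination of $\mathbf E$ and $\mathbf B$, and all relations between such combinations follow from
$$\mathbf Q\cdot\mathbf B=0,\qquad \mathbf Q\times\mathbf E=Q^0\,\mathbf B .\tag{A.1}$$

### A.2. Reduction to a vector space

Let $\mathcal M$ be the space of these exactly conserved, rotationally invariant polynomials, at fixed helicities. If an element of $\mathcal M$ is divisible by $\Phi$, the quotient is again conserved. The on-shell amplitudes therefore form $\mathcal M/\Phi\mathcal M$.

Let $\mathfrak m$ be the ideal generated by $\omega_a$, $Q^0$, $\mathbf k_a\cdot\mathbf k_b$, $\mathbf k_a\cdot\mathbf Q$ and $\mathbf Q^2$. It contains $\Phi$. Any generating set of the on-shell amplitudes must therefore span the vector space $\mathcal M/\mathfrak m\mathcal M$. Conversely, homogeneous representatives of a basis of this space generate $\mathcal M$, by induction on the degree. It remains to find a basis.

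Modulo $\omega_a$ one may set $\mu_a=\lambda_a$, which keeps exactly the component of spin $d_a$. Both $\mathbf k_a$ and $\mathbf h_a$ become multiples of one null vector, which we again call $\mathbf k_a$. The amplitude has degree $d_a\ge1$ in it.

Modulo $Q^0$ the relations (A.1) decouple. The magnetic terms are taken modulo $\mathbf B\cdot\mathbf Q$. The electric terms are taken modulo $\mathbf Q\times\mathbf E$. By Koszul exactness in three variables, the substitution $\mathbf E\to\mathbf Q$ identifies them with the polynomials of positive degree in $\mathbf Q$.

Fix the degrees $d_a$, and let $U=\{a:d_a\ge2\}$, $u=|U|$ and $D=\sum_{a\in U}d_a$. A scalar product containing $\mathbf k_a$ with $a\notin U$ cannot occur as a multiplier in $\mathfrak m\mathcal M$, because the other factor must still contain $\mathbf k_a$. The photons outside $U$ thus contribute a free factor $[1]^{\otimes(n-u)}$. We must show that the remaining factor consists of the multiplets (3).

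### A.3. The multipoles

We use the classical decomposition of harmonic polynomials [18]. The polynomials in $r$ three-dimensional vectors, modulo all their scalar products, form the sum of the representations $Y_{O(3)}\otimes Y_{GL(r)}$. The sum runs over the Young diagrams $Y$ with at most three boxes in the first two columns.

These diagrams are $(J)$, $(J,1)$ and $(1,1,1)$. At fixed positive degrees in the $r$ vectors, with total degree $N$, the quotient is therefore
$$[N]+(r-1)[N-1],\tag{A.2}$$
with one additional triple product if $r=N=3$.

Let $H_j$ be this quotient for the vectors $\mathbf k_a$ ($a\in U$) and $\mathbf Q$, at degree $j$ in $\mathbf Q$. The triple product does not occur, since $d_a\ge2$. The list $\mathcal H_j$ has the spin content (A.2).

To see that its members are independent, take a null vector $\bar{\mathbf w}$ with $\mathbf w\cdot\bar{\mathbf w}=1$ and a unit vector $\mathbf z$ orthogonal to both. Replace each vector $\mathbf v$ by $\alpha_v(\bar{\mathbf w}+\delta\beta_v\mathbf z)$, where $\delta^2=0$. All scalar products vanish, while $\Pi\ne0$. The tensors $\Pi_a$ and $\Pi'$ become nonzero multiples of the independent quantities $\delta(\beta_a-\beta_b)$ and $\delta(\beta_Q-\beta_b)$. Hence $\mathcal H_j$ is a basis of multiplets of $H_j$.

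**Magnetic terms.** At degree $j$ they form $[1]\otimes H_j$ modulo $(\mathbf B\cdot\mathbf Q)H_{j-1}$. For $X\in\mathcal H_{j-1}$, recoupling gives
$$(\mathbf B\cdot\mathbf Q)X=\kappa\,\{\mathbf B\,(\mathbf w\cdot\mathbf Q)X\}_-+\text{couplings of type }+\text{ and }0 .$$
Here $\kappa\ne0$: for normalized couplings and spin $J$, $\kappa^2=(2J+3)/[3(2J+1)]$. The relations thus eliminate exactly the lowest couplings of the members of $(\mathbf w\cdot\mathbf Q)\mathcal H_{j-1}$. What survives is the magnetic part of Eq. (3).

**Electric terms.** After $\mathbf E\to\mathbf Q$ there are three cases, according to the degree $j$ in $\mathbf Q$.

* For $j=1$ no multiplier can contain $\mathbf Q$. The quotient is $[1]\otimes H_0$.
* For $j\ge3$ all scalar products can be multipliers. The quotient is $H_j$.
* For $j=2$ all of them except $\mathbf Q^2$ can be multipliers. The quotient is $H_2$, together with whatever survives of $\mathbf Q^2H_0$.

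For $j\ge2$, the space $H_j$ is represented by $\{\mathbf EX\}_+$ with $X\in\mathcal H_{j-1}$. The multiplet $\mathbf Q^2\Pi$ survives, as the substitution $\mathbf k_a=\bar{\mathbf w}$, $\mathbf Q=\mathbf z$ shows.

For the multiplets $\mathbf Q^2\Pi_a$ we use the identity
$$[\mathbf v_1\mathbf v_2\mathbf v_3]\,\mathbf v=(\mathbf v\cdot\mathbf v_1)\,\mathbf v_2\times\mathbf v_3+(\mathbf v\cdot\mathbf v_2)\,\mathbf v_3\times\mathbf v_1+(\mathbf v\cdot\mathbf v_3)\,\mathbf v_1\times\mathbf v_2,\tag{A.3}$$
where the bracket is the triple product. Modulo the allowed multipliers it gives
$$\mathbf Q^2\,\mathbf k_b\times\mathbf k_a\equiv[\mathbf k_b\mathbf k_a\mathbf Q]\,\mathbf Q,\qquad [\mathbf k_b\mathbf k_a\mathbf Q]\,(\mathbf w\cdot\mathbf k_b)\,\mathbf Q\equiv0 .$$
Since $d_b\ge2$, the tensor $\Pi_a$ contains a factor $\mathbf w\cdot\mathbf k_b$. Hence $\mathbf Q^2\Pi_a\equiv0$, and we obtain the electric part of Eq. (3).

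### A.4. Counting

Put $\chi=x+1+1/x$. For $u\ge1$ the sum of $x^J$ over the three lines of Eq. (3) is
$$x^D\Big[2\chi\Big(1+\frac{u-1}{x}\Big)+\frac{(2x+1)(u+x)}{1-x}+1+\frac1x\Big]=\frac{x^D}{1-x}\Big[\frac{2(u-1)}{x^2}+\frac3x+u+2x\Big].$$
For $u=0$ it is $(1+2x)/(1-x)$.

The multiplicity of spin $J$ in $[1]^{\otimes(n-u)}$ is the constant term (CT) of $(1-x)x^J\chi^{n-u}$. The sum over the $d_a$ replaces $x^D$ by $y^u$, where $y=x^2/(1-x)$. Since $\chi+y=1/[x(1-x)]$, the sum over $U$ gives
$$G_n=\mathrm{CT}\Big[\frac{-2x^{-2}+3x^{-1}+2x+n(2x+x^3)}{x^n(1-x)^n}+\Big(1-\frac3x+\frac2{x^2}\Big)\chi^n\Big].$$
The last term corrects the contribution of $u=0$. Expanding $(1-x)^{-n}$ yields Eq. (5).

All helicities together give $2^nG_n$ basis elements. Passing from $\mathbf E_a\pm i\mathbf B_a$ to $\mathbf E_a,\mathbf B_a$ is an invertible constant transformation. Each element then has a definite parity, which is reversed by $\mathbf E_1\leftrightarrow\mathbf B_1$. Scalar products are even, so the even half is a minimal generating set for the even amplitudes.

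Finally, the Ward identities are linear equations with polynomial coefficients. Germs of holomorphic functions are flat over the polynomials [17], so the holomorphic solutions are generated by the polynomial ones. The quotient by $\mathfrak m$ is unchanged. The lower bound therefore also holds for holomorphic coefficients near $Q=k_a=0$. ∎

## Appendix B. Proof of Result 2

**(a)** The replacement $e_b\to k_b$ annihilates every $V_A$ with $b\in A$. In the other terms the integral (7) can be done. Apart from the common factor $F_\pi(k_b^2)$,
$$\Gamma_{S\cup\{b\}}(l)\to\Gamma_S(l-k_b)-\Gamma_S(l+k_b).$$
This includes $\Gamma_\emptyset=V_\emptyset$.

Fix an ordered partition of the other photons into $r$ sets, with momenta $P_j$. Put $\mathcal D_j=P_j^2-m^2$ and $\mathcal D_j'=(P_j+k_b)^2-m^2$. On shell, $\mathcal D_0=\mathcal D_r'=0$. Let $X_j$ be the product of vertices and propagators in which the $j$th propagator is omitted, and all pion momenta in the later factors are shifted by $k_b$.

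Inserting photon $b$ into each of the $r$ sets gives
$$X_r-X_0+\sum_{j=1}^{r-1}X_j\Big(\frac1{\mathcal D_j'}-\frac1{\mathcal D_j}\Big).$$
Inserting it alone on line $j$ produces the vertex $\mathcal D_j'-\mathcal D_j$. These insertions add up to
$$X_0-X_r+\sum_{j=1}^{r-1}X_j\Big(\frac1{\mathcal D_j}-\frac1{\mathcal D_j'}\Big).$$
The two sums cancel, which proves property 1.

Property 2 is evident. A term contains the pole associated with $S$ exactly when its partition is a partition of $S$ followed by one of the complement, which gives property 3. Bose symmetry is manifest. Reversing the order of the sets and using $\Gamma_S(-l)=(-1)^{|S|}\Gamma_S(l)$ gives $C$ invariance.

**(b)** Subtract from $T_{\mathcal A}$ the right side of Eq. (8) with $V_{\mathcal A}=0$. The difference is gauge invariant, and all its residues vanish.

By Section A.1 its helicity amplitudes can be singular only on the pole surfaces. These are distinct, and each denominator has a simple zero at a generic point of its own surface. Singularities are thus confined to a set of codimension two. They are removable, because the hypersurface $\Phi=0$ has at most one singular point and is therefore normal.

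Locally in the invariants, a holomorphic covariant of a complex reductive group is a combination of polynomial covariants with holomorphic invariant coefficients [19]. By Section A.1 the difference can then be written in terms of field strengths, with holomorphic coefficients. It is Bose and $C$ symmetric, and it defines $V_{\mathcal A}$.

**(c)** In Eq. (8) the vertex $V_{0a}$ is evaluated at $\tilde l=l+\sum_bx_bk_b$, where $b$ runs over the other real photons and $|x_b|\le1$. Put
$$R_1=p_1+\tfrac12\sum_b(1+x_b)k_b,\qquad R_2=p_2+\tfrac12\sum_b(1-x_b)k_b .$$
Then $R_1-R_2=\tilde l$, $R_1+R_2=Q-k_a\equiv q$ and $R_i^2\ge m^2$. In particular $q^2\ge4m^2$.

Let $z=k_a\cdot R_1/k_a\cdot Q$, which lies between 0 and 1. The vector $(1-z)R_1-zR_2$ is orthogonal to the null vector $k_a$, so its square is not positive:
$$(1-z)R_1^2+zR_2^2-z(1-z)\,q^2\le0 .$$
Hence $z(1-z)q^2\ge m^2$, that is,
$$|k_a\cdot\tilde l|\le k_a\cdot Q\,\sqrt{1-4m^2/q^2}.$$
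This is the Dalitz region of the one-photon process.

**(d)** Near the soft limit all arguments of the structure functions, other than $Q^2$, are small. Part (b) can therefore be applied inductively there.

A term of Eq. (8) has at most $n$ propagators, each of order $1/\eta$. A vertex $V_A$ with $j$ real photons is of order $\eta^j$. It lowers the number of propagators by at least $j$ if $0\in A$, and by at least $j-1$ otherwise. Its contribution is thus suppressed by $\eta^{2j}$ or $\eta^{2j-1}$, respectively. So $V_{0a}$ enters at relative order $\eta^2$, $V_{ab}$ at $\eta^3$, and all higher vertices at $\eta^4$ or beyond. ∎

## Appendix C. Proof of Result 3

Sections A.1 and A.2 apply to each virtual photon separately. Call the three photon momenta $\mathbf q_1,\mathbf q_2,\mathbf q_3$, and put $(ij)=\mathbf q_i\cdot\mathbf q_j$. Modulo the energies, each virtual photon is of one of two types.

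* *Electric:* the polynomial contains $\mathbf q_i$, and one such factor stands for $\mathbf E_i$.
* *Magnetic:* the polynomial is linear in $\mathbf B_i$ and is taken modulo $\mathbf B_i\cdot\mathbf q_i$.

We claim that the following table is a basis of the even part of $\mathcal M/\mathfrak m\mathcal M$. In it $i,j,k$ are distinct and $r=1,2,3$.

| Type | Tensors | Number |
|---|---|---|
| $E_1E_2E_3$ | $(11)(22)(33)$, $\ (ii)(jk)$, $\ (ij)(ik)$ | 7 |
| $E_1E_2B_3$ | $[\mathbf B_3\mathbf q_1\mathbf q_2]$, $\ [\mathbf B_3\mathbf q_1\mathbf q_3]\,(2r)$, $\ [\mathbf B_3\mathbf q_2\mathbf q_3]\,(11)$, $\ [\mathbf B_3\mathbf q_2\mathbf q_3]\,(12)$ | 6 |
| $B_1B_2E_3$ | $(\mathbf B_1\cdot\mathbf B_2)(3r)$, $\ (\mathbf B_1\cdot\mathbf q_2)(\mathbf B_2\cdot\mathbf q_1)(3r)$, $\ (\mathbf B_1\cdot\mathbf q_3)(\mathbf B_2\cdot\mathbf q_3)$, $\ (\mathbf B_1\cdot\mathbf q_3)(\mathbf B_2\cdot\mathbf q_1)$, $\ (\mathbf B_1\cdot\mathbf q_2)(\mathbf B_2\cdot\mathbf q_3)$ | 9 |
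| $B_1B_2B_3$ | $[\mathbf B_1\mathbf B_2\mathbf B_3]$ and, for cyclic $(i,j,k)$: $\ (\mathbf B_i\cdot\mathbf B_j)[\mathbf B_k\mathbf q_i\mathbf q_j]$, $\ (\mathbf B_i\cdot\mathbf q_j)[\mathbf B_k\mathbf B_j\mathbf q_i]$, $\ (\mathbf B_j\cdot\mathbf q_i)[\mathbf B_k\mathbf B_i\mathbf q_j]$, $\ (\mathbf B_j\cdot\mathbf q_i)[\mathbf B_k\mathbf B_i\mathbf q_i]$ | 13 |

The two middle rows occur three times each, so the total is $7+18+27+13=65$.

**First three rows.** The six products $(ij)$ are algebraically independent. Over them, pseudoscalars, vectors and pseudovectors have the free bases $[\mathbf q_1\mathbf q_2\mathbf q_3]$, $\mathbf q_i$ and $\mathbf q_i\times\mathbf q_j$.

Tensors of rank two are generated by the unit tensor and the $\mathbf q_i\otimes\mathbf q_j$. Their relations are multiples of the Gram identity, which expresses $\det(ij)$ times the unit tensor through the $\mathbf q_i\otimes\mathbf q_j$. Every term of this identity lies in $\mathfrak m\mathcal M$, so it has no effect.

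A basis is thus obtained by multiplying each generator by the minimal monomials in the $(ij)$ that supply the missing electric momenta, and then imposing $\mathbf B_i\cdot\mathbf q_i=0$. In the third row this deletes the terms with such a factor. In the second row it gives one relation, which by Eq. (A.3) eliminates $[\mathbf B_3\mathbf q_2\mathbf q_3]\,(13)$.

**Last row.** Parity requires an even number of momenta. By Eq. (A.3), $\mathbf B_k$ can always be placed inside the triple product.

With momenta $\mathbf q_i\mathbf q_j$ this leaves six monomials. They are independent, because $[1]^{\otimes5}$ contains six scalars. Three of them contain $(ij)$, $\mathbf B_i\cdot\mathbf q_i$ or $\mathbf B_j\cdot\mathbf q_j$ and drop out. With momenta $\mathbf q_i\mathbf q_i$ there are three independent monomials, and one survives.

With four momenta, Eq. (A.2) allows only the spin 3 multiplets $(\mathbf w\cdot\mathbf q_i)X$. No lower spin is present at this degree, so their contraction with the three fields is a multiple of $\mathbf B_i\cdot\mathbf q_i$. With six or more momenta the spins are too large.

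**One real photon.** If photon 3 is real, it behaves as an electric photon with $(33)=0$. Both parities now occur, since one factor $\mathbf q_3$ may stand for either $\mathbf E_3$ or $\mathbf B_3$.

For $\mathbf E_3$ the table gives $5+2\cdot5+7=22$ tensors. For $\mathbf B_3$ the same arguments give the following 19.

* Type $E_1E_2$: the tensor $[\mathbf q_1\mathbf q_2\mathbf q_3]$.
* Type $E_1B_2$: the five tensors $(\mathbf B_2\cdot\mathbf q_1)(13)$, $(\mathbf B_2\cdot\mathbf q_1)(23)$ and $(\mathbf B_2\cdot\mathbf q_3)(1r)$. Five more follow from $1\leftrightarrow2$.
* Type $B_1B_2$, degree one in $\mathbf q_3$: the six tensors of the last row that contain only the momenta $\mathbf q_1,\mathbf q_2$.
* Type $B_1B_2$, higher degree in $\mathbf q_3$: all scalar products can be multipliers, and Eq. (A.2) leaves only $(\mathbf B_1\cdot\mathbf q_3)[\mathbf B_2\mathbf q_3\mathbf q_i]$ with $i=1,2$. No magnetic relation exists at these degrees, since no pseudovector can be built from $\mathbf q_3$ alone.

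The total is $22+19=41$. ∎
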